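# A short proof of the continuity theorem for the Weyl–Pedersen calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltiţă and Beltiţă proved that, for every irreducible representation of a nilpotent Lie group, the cross-Wigner distribution is continuous between modulation spaces and symbols in $M^{\infty,1}$ give bounded operators. We prove these results in full, starting from textbook Kirillov theory. The analysis is a factorization followed by Hölder's inequality. The representation theory is one induction, which shows that the ambiguity transform is a composition of partial Fourier transforms, polynomial phase factors and polynomial changes of variables.

## 1. Previous work and what is new

For the Schrödinger representation, the $L^2$-boundedness theorem is due to Sjöstrand [11]; see also Gröchenig–Heil [8]. The Wigner estimate is due to Toft [12]. Cordero–Nicola [5] found its sharp range in that case, using Young's inequality for mixed norms.

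For arbitrary irreducible representations of nilpotent Lie groups, these are the main results of Beltiţă–Beltiţă [1, Theorem 2.22, Corollaries 2.25 and 2.26]. Their proof has three layers:

1. Pedersen's theorems on matrix coefficients and smooth operators [10, Theorems 2.2.6, 2.2.7, 4.1.4].
2. A second representation $\pi^\#$, of $G\ltimes G$, together with its irreducibility, smooth vectors, predual and orthogonality relations.
3. Minkowski's integral inequality, two applications of Young's inequality, and a duality argument.

An abstract version based on nuclear spaces appears in [2]. The shortest proof of the $L^2$ statement that I know is in [3], which treats equal windows and follows Gröchenig [7]. For nilpotent groups, both versions still take Pedersen's theorems as input.

The proof below makes three simplifications.

- Layer 3 is reduced to Hölder's inequality and Fubini's theorem (§3). No convolution inequality or duality of modulation spaces is used.
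- Layer 2 is not needed, and neither is the theory of smooth operators.
- Layer 1 is proved instead of quoted (§4). The induction is short because it treats all *triangular* polynomial maps into $G$ at once. It gives orthogonality, Schwartz decay and surjectivity together, without estimates.

Proposition 1 below is Pedersen's result, and its proof here uses Kirillov's classical reduction. I have not compared that proof with the one in [10], and I claim no priority for it. Identity (4) and its use for the $L^2$ bound come from [7, 3]. Lemma 3 adapts the textbook proof of Young's inequality.

Section 5 is not needed for the main proof. It extends the $L^2$ bound to every Schwartz window and discusses the other results of [1], two of which need correction.

## 2. Setting and statement

Let $G$ be a connected, simply connected nilpotent Lie group. Fix a Jordan–Hölder basis $X_1,\dots,X_n$ of its Lie algebra $\mathfrak g$. This means that the spaces $\mathfrak g_j=\operatorname{span}(X_1,\dots,X_j)$ satisfy $[\mathfrak g,\mathfrak g_j]\subseteq\mathfrak g_{j-1}$. Let $\pi$ be the irreducible unitary representation on $\mathcal H$ attached to the coadjoint orbit $\mathcal O$ of $\xi\in\mathfrak g^*$. Put
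$$
\mathfrak g_\xi=\{V:\xi([V,\mathfrak g])=0\},\qquad e=\{j:X_j\notin\mathfrak g_{j-1}+\mathfrak g_\xi\},\qquad E=\operatorname{span}\{X_j:j\in e\}.
$$
Then $\mathfrak g=E\oplus\mathfrak g_\xi$, and $\dim E=2d$ is even.

We use the following textbook facts [6, Chapters 1–4].

- The group law is polynomial in exponential coordinates.
- There exist polarizations at $\xi$, that is, subalgebras $\mathfrak p$ of codimension $d$ with $\xi([\mathfrak p,\mathfrak p])=0$. For each of them, $\pi$ is induced from the character $\exp V\mapsto e^{i\xi(V)}$ of $\exp\mathfrak p$.
- A weak Malcev basis through $\mathfrak p$ realizes $\pi$ on $L^2(\mathbb R^d)$. In such a *standard realization*, the Fréchet space of smooth vectors is $\mathcal S=\mathcal S(\mathbb R^d)$. The distribution vectors are therefore $\mathcal S'$.
- Restriction to $E$ identifies $\mathcal O$ with $E^*$, and Liouville measure with a Lebesgue measure. This defines $\mathcal S(\mathcal O)$, $\mathcal S'(\mathcal O)$ and the Fourier transform $\hat a(x)=\int_{\mathcal O}e^{-i\eta(x)}a(\eta)\,d\eta$ for $x\in E$.

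Pairings $(\cdot\mid\cdot)$ are antilinear in the second variable. For $x\in E$, $\phi\in\mathcal S$ and $f\in\mathcal S'$, write
$$
U(x)=\pi(\exp x),\qquad \phi_x=U(x)\phi,\qquad A_\phi f(x)=(f\mid\phi_x).
$$

**Proposition 1.** *For a suitable standard realization and a suitable Lebesgue measure on $E$, there is a unitary operator $R:L^2(\mathbb R^{2d})\to L^2(E)$ which maps $\mathcal S(\mathbb R^{2d})$ homeomorphically onto $\mathcal S(E)$ and satisfies*
$$R(f\otimes\bar\phi)=A_\phi f\qquad(f,\phi\in\mathcal S).$$

This is proved in §4. We use this measure on $E$, and scale the measure on $\mathcal O$ so that $a\mapsto\hat a$ is unitary. Other normalizations only change constants.

The Weyl–Pedersen calculus is $\operatorname{Op}(a)=\int_E\hat a(x)U(x)\,dx$. For $a\in\mathcal S'(\mathcal O)$ this is the operator $\mathcal S\to\mathcal S'$ given by
$$
(\operatorname{Op}(a)f\mid h)=(\hat a\mid A_fh)=(R^{-1}\hat a\mid h\otimes\bar f).
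$$
So $R^{-1}\hat a$ is the Schwartz kernel of $\operatorname{Op}(a)$. For $f,h\in\mathcal S'$, the cross-Wigner distribution $W(f,h)$ is the symbol of the operator with kernel $f\otimes\bar h$. In particular,
$$
(\operatorname{Op}(a)f\mid h)=(a\mid W(h,f))\qquad(f,h\in\mathcal S).\tag{1}
$$

Fix any decomposition $E=E_1\oplus E_2$. For $\mathbf p=(p_1,p_2)$, let $\|\cdot\|_{\mathbf p}$ be the $L^{p_1}(E_1)$ norm followed by the $L^{p_2}(E_2)$ norm. All exponents lie in $[1,\infty]$, primes denote conjugate exponents, and relations involving bold exponents hold componentwise.

For $\Phi\in\mathcal S(\mathcal O)$ and $x,y\in E$, let $\Phi_{x,y}$ be the symbol of $U(x+y)\operatorname{Op}(\Phi)U(x)^{-1}$. This is the function denoted $\pi^\#(\exp(x,y))\Phi$ in [1, Definition 2.19]. The modulation spaces of [1] consist of the $f\in\mathcal S'$ and $a\in\mathcal S'(\mathcal O)$ for which the following norms are finite:
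$$
\|f\|_{M^{\mathbf p}_\phi}=\|A_\phi f\|_{\mathbf p},\qquad
\|a\|_{M^{r,s}_\Phi}=\Big\|\,\|(a\mid\Phi_{x,y})\|_{L^r(dx)}\Big\|_{L^s(dy)}.
$$

**Theorem 2.** *Let $\phi,\psi\in\mathcal S$ be unit vectors, and let $\Phi=W(\phi,\psi)$.*

**(a)** *If $r\le\mathbf p,\mathbf q\le s$ and $\frac1{\mathbf p}+\frac1{\mathbf q}=\frac1r+\frac1s$, then*
$$\|W(f,h)\|_{M^{r,s}_\Phi}\le\|f\|_{M^{\mathbf p}_\phi}\,\|h\|_{M^{\mathbf q}_\psi}\qquad(f\in M^{\mathbf p}_\phi,\ h\in M^{\mathbf q}_\psi).$$

**(b)** *If $a\in M^{\infty,1}_\Phi$, then $\operatorname{Op}(a)$ is bounded on $\mathcal H$, with norm at most $\|a\|_{M^{\infty,1}_\Phi}$.*

**(c)** *Let $s\le\mathbf q\le r$ and $\frac1{\mathbf p}-\frac1{\mathbf q}=1-\frac1r-\frac1s$. If $a\in M^{r,s}_\Phi$, then $\operatorname{Op}(a)$ extends, by formula (6) below, to an operator $M^{\mathbf p}_\psi\to M^{\mathbf q}_\phi$ of norm at most $\|a\|_{M^{r,s}_\Phi}$.*

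Arbitrary nonzero $\phi,\psi$ are covered by scaling. Parts (a) and (b) are Theorem 2.22 and Corollary 2.26 of [1]. Part (c) is Corollary 2.25 there, corrected as explained in §5.1.

## 3. Proof of Theorem 2

**Lemma 3.** *For exponents as in (a), and for $u\in L^{\mathbf p}(E)$ and $v\in L^{\mathbf q}(E)$,*
$$
\Big\|\,\|u(\cdot+y)\,v\|_{L^r}\Big\|_{L^s(dy)}\le\|u\|_{\mathbf p}\|v\|_{\mathbf q}.\tag{2}
$$

*Proof.* Assume $u,v\ge0$ and $\|u\|_{\mathbf p}=\|v\|_{\mathbf q}=1$. We factor
$$
u=u_0u_1,\qquad \|u_0\|_{L^s}\le1,\quad\|u_1\|_{\tilde{\mathbf p}}\le1,\qquad\text{where }\ \tfrac1{\tilde{\mathbf p}}=\tfrac1{\mathbf p}-\tfrac1s.
$$
If $s=\infty$, take $u_0=1$ and $u_1=u$. Otherwise put $\mu(x_2)=\|u(\cdot,x_2)\|_{L^{p_1}}$ and, with the conventions $0/0=0$ and $0^0=1$, take
$$
u_0=(u/\mu)^{p_1/s}\mu^{p_2/s},\qquad u_1=(u/\mu)^{1-p_1/s}\mu^{1-p_2/s}.
$$
The two bounds follow from $\int(u/\mu)^{p_1}dx_1\le1$ and $\int\mu^{p_2}dx_2=1$. Factor $v=v_0v_1$ in the same way.

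Since $\frac1r=\frac1s+\frac1{\tilde{\mathbf p}}+\frac1{\tilde{\mathbf q}}$, Hölder's inequality on $E_1$ and then on $E_2$ gives
$$
\|u(\cdot+y)\,v\|_{L^r}\le\|u_0(\cdot+y)\,v_0\|_{L^s}.\tag{3}
$$
By Fubini, the $L^s(dy)$ norm of the right side is $\|u_0\|_{L^s}\|v_0\|_{L^s}\le1$. ∎

**Proof of (a).** We have $\Phi_{x,y}=W(\phi_{x+y},\psi_x)$. So for any symbol $a$, with $T=\operatorname{Op}(a)$, formula (1) gives
$$
k(x,y):=(a\mid\Phi_{x,y})=(T\psi_x\mid\phi_{x+y}).\tag{4}
$$
For $a=W(f,h)$, this equals $A_\phi f(x+y)\,\overline{A_\psi h(x)}$. Apply (2). ∎

**Proof of (b).** For all $f,\alpha,\beta\in\mathcal S$,
$$
\int_EA_\alpha f(x)\,\beta_x\,dx=(\beta\mid\alpha)\,f.\tag{5}
$$
Indeed, after pairing with $h\in\mathcal S$, this says that $R$ preserves the inner product of $f\otimes\bar\alpha$ and $h\otimes\bar\beta$. The integral converges in $\mathcal S$, because $A_\alpha f$ is a Schwartz function and each seminorm of $\beta_x$ grows polynomially. That growth follows from $d\pi(D)\beta_x=U(x)\,d\pi(e^{-\operatorname{ad}x}D)\beta$, for $D$ in the enveloping algebra.

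Use (5) to expand $f\in\mathcal S$ in the vectors $\psi_x$, and $h\in\mathcal S$ in the vectors $\phi_{x+y}$. By (4),
$$
(Tf\mid h)=\iint k(x,y)\,A_\psi f(x)\,\overline{A_\phi h(x+y)}\,dy\,dx.\tag{6}
$$
Cauchy–Schwarz in $x$ bounds this by $\|f\|\,\|h\|\int\sup_x|k(x,y)|\,dy$. ∎

**Proof of (c).** The hypotheses say that Lemma 3 applies with $(\mathbf q',\mathbf p,r',s')$ in place of $(\mathbf p,\mathbf q,r,s)$. Together with Hölder's inequality, it gives
$$
\iint|k(x,y)\,A_\psi f(x)\,u(x+y)|\,dx\,dy\le\|a\|_{M^{r,s}_\Phi}\|f\|_{M^{\mathbf p}_\psi}\|u\|_{\mathbf q'}.\tag{7}
$$
Taking $u=A_\phi h$ shows that (6) defines $Tf\in\mathcal S'$ for every $f\in M^{\mathbf p}_\psi$.

By (5), the inner integral in (6) equals $A_\psi f(x)(T\psi_x\mid h)$. With $h=\phi_z$ we get
$$
A_\phi(Tf)(z)=\int k(x,z-x)\,A_\psi f(x)\,dx.
$$
Hence $\int|A_\phi(Tf)\,u|$ is at most the right side of (7). The claim follows from the converse of Hölder's inequality, $\|v\|_{\mathbf q}=\sup\{\int|vu|:\|u\|_{\mathbf q'}\le1\}$, which holds for all exponents in $[1,\infty]$ (see [4]). ∎

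## 4. Proof of Proposition 1

Call an operator on a Schwartz space *elementary* if it is a composition of operators of the following kinds:

- partial Fourier transforms;
- multiplications by $e^{iP}$, with $P$ a real polynomial;
- polynomial changes of variables with polynomial inverse.

Such a change of variables has constant Jacobian, since the Jacobian and its reciprocal are both polynomials. So every elementary operator is a topological automorphism of the Schwartz space and a constant multiple of a unitary operator.

Let $G_j=\exp\mathfrak g_j$, and let $(\varepsilon_j)_{j\in e}$ be the standard basis of $\mathbb R^e\cong\mathbb R^{2d}$. Call a polynomial map $\gamma:\mathbb R^N\times\mathbb R^e\to G$ *triangular* if
$$
\gamma(w,x+c\varepsilon_j)\equiv\exp(cX_j)\,\gamma(w,x)\pmod{G_{j-1}}\qquad(j\in e,\ c\in\mathbb R).\tag{8}
$$
The variable $w$ is a parameter. Since $\exp(cX_j)$ is central modulo $G_{j-1}$, the map $x\mapsto\exp\sum_{j\in e}x_jX_j$ is triangular. For the same reason, (8) is preserved when $\gamma$ is multiplied on either side by a factor independent of $x$.

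Proposition 1 therefore follows from the case $N=0$ of the next lemma.

**Lemma 4.** *There is a standard realization of $\pi$ such that, for every triangular $\gamma$, some elementary operator $R_\gamma$ on $\mathcal S(\mathbb R^{N+2d})$ satisfies*
$$
R_\gamma(\chi\otimes f\otimes\bar\phi)(w,x)=\chi(w)\,\big(f\mid\pi(\gamma(w,x))\phi\big)\tag{9}
$$
*for all $\chi\in\mathcal S(\mathbb R^N)$ and $f,\phi\in\mathcal S(\mathbb R^d)$.*

*Proof.* We use induction on $n=\dim\mathfrak g$. If $n\le1$, then $\pi$ is a character and $R_\gamma$ is multiplication by a polynomial phase factor. Let $n\ge2$.

**Case 1: $\xi(C)=0$ for some central $C\ne0$.** Then $\pi$ comes from the representation of $G/\exp\mathbb RC$ attached to the functional induced by $\xi$. Let $l$ be the least index with $C\in\mathfrak g_l$. The images of the $X_j$, $j\ne l$, form a Jordan–Hölder basis of $\mathfrak g/\mathbb RC$. Since $C\in\mathfrak g_\xi$, we have $l\notin e$, and the set $e$ is unchanged in the quotient. The image of $\gamma$ is triangular, so the induction hypothesis applies.

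**Case 2: there is no such $C$.** Then the centre is $\mathfrak g_1$, and $\xi(X_1)\ne0$. Put $Y=X_2$, and let $m>2$ be the least index with $[X_m,Y]\ne0$. Put
$$
X=X_m,\qquad Z=[X,Y]\in\mathfrak g_1,\qquad\kappa=\xi(Z)\ne0.
$$
Define $\lambda\in\mathfrak g^*$ by $[V,Y]=\lambda(V)Z$. By the Jacobi identity, $\lambda$ vanishes on $[\mathfrak g,\mathfrak g]$. We also regard it as a homomorphism $G\to\mathbb R$, whose kernel $H=\exp\mathfrak h$ contains $G_{m-1}$.

For $j>m$, replace $X_j$ by $X_j-\lambda(X_j)X$. This affects neither $e$ nor (8). Now $(X_j)_{j\ne m}$ is a Jordan–Hölder basis of $\mathfrak h$.

*Step 1: the index set for $H$.* For the form $\xi([\cdot,\cdot])$ we have $\mathfrak h=Y^\perp$. Hence $\mathfrak g_\xi\subseteq\mathfrak h$, and the radical of the form on $\mathfrak h$ is $\mathfrak h_\xi=\mathfrak g_\xi\oplus\mathbb RY$.

We have $1\notin e$ and $2\in e$. Also $m\in e$, because $\mathfrak g_{m-1}+\mathfrak g_\xi\subseteq\mathfrak h$. For $j>2$,
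$$
(\mathfrak g_{j-1}+\mathfrak g_\xi)\cap\mathfrak h=(\mathfrak g_{j-1}\cap\mathfrak h)+\mathfrak h_\xi.
$$
So the index set of $\xi|_{\mathfrak h}$ is $e'=e\setminus\{2,m\}$.

*Step 2: the realization.* Let $\sigma$ be the representation of $H$ attached to $\xi|_{\mathfrak h}$, realized on $L^2(\mathbb R^{d-1})$ by the induction hypothesis. A polarization at $\xi|_{\mathfrak h}$ has codimension $d$ in $\mathfrak g$, so it is also a polarization at $\xi$. Induction in stages gives $\pi=\operatorname{Ind}_H^G\sigma$, with the standard realization
$$
(\pi(g)\phi)(t)=\sigma\big(\exp(tX)\,g\,\exp(-(t+\lambda(g))X)\big)\,\phi(t+\lambda(g))\tag{10}
$$
on $L^2(\mathbb R;L^2(\mathbb R^{d-1}))$.

*Step 3: a triangular map into $H$.* Applying (8) for $j\le m$ gives $\lambda(\gamma(w,x))=x_m+P$, where $P$ is a polynomial in $w$ and the $x_j$ with $j>m$. The substitution $x_m\mapsto x_m-P$ is elementary. It preserves (8) for $j\le m$, because $P$ does not involve $x_j$. It preserves (8) for $j>m$, because it does not change $\gamma$ modulo $G_m$. So we may assume that $\lambda(\gamma(w,x))=x_m$.

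Write $x=(y,\tau,x')$, with $y=x_2$, $\tau=x_m$ and $x'\in\mathbb R^{e'}$. Define
$$
\gamma'(w,t,\tau;x')=\exp(tX)\,\gamma(w,0,\tau,x')\,\exp(-(t+\tau)X).
$$
This map takes values in $H$. For $j\in e'$ it satisfies (8) modulo $G_{j-1}$, hence modulo $G_{j-1}\cap H$. So it is triangular for $H$, with parameters $(w,t,\tau)$.

*Step 4: one Fourier transform.* By (8) for $j=2$, there is a real polynomial $Q$ such that
$$
\gamma(w,x)=\exp\big(yY+Q(w,x)Z\big)\,\gamma(w,0,\tau,x').
$$
Moreover $\operatorname{Ad}(\exp tX)Y=Y+tZ$, and $Y,Z$ are central in $\mathfrak h$. So (10) becomes
$$
\big(\pi(\gamma(w,x))\phi\big)(t)=e^{i(\xi(Y)y+\kappa Q)}\,e^{i\kappa ty}\,\sigma\big(\gamma'(w,t,\tau;x')\big)\,\phi(t+\tau).
$$
Take $f=f_0\otimes f_1$ and $\phi=\phi_0\otimes\phi_1$ in $\mathcal S(\mathbb R)\otimes\mathcal S(\mathbb R^{d-1})$. The right side of (9) is then
$$
e^{-i(\xi(Y)y+\kappa Q)}\int_{\mathbb R}e^{-i\kappa ty}\;\chi(w)f_0(t)\overline{\phi_0(t+\tau)}\;\big(f_1\mid\sigma(\gamma'(w,t,\tau;x'))\phi_1\big)\,dt.
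$$
This is obtained from $\chi\otimes f\otimes\bar\phi$ by four elementary operators in turn:

1. the linear substitution producing $f_0(t)\overline{\phi_0(t+\tau)}$;
2. the operator $R_{\gamma'}$ given by the induction hypothesis;
3. the Fourier transform in $t$, evaluated at $\kappa y$;
4. multiplication by $e^{-i(\xi(Y)y+\kappa Q)}$.

Let $R_\gamma$ be their composition. Then (9) holds for product functions $f,\phi$. These span a dense subspace of $\mathcal S(\mathbb R^d)$, and for fixed $(w,x)$ both sides of (9) are continuous and sesquilinear in $(f,\phi)$. So (9) holds in general. ∎

This completes the proof of Theorem 2.

## 5. Complements

Statement numbers refer to the arXiv version of [1] dated September 27, 2009.

### 5.1. The printed form of Corollary 2.25

That corollary is printed with $r\le\mathbf q\le s$ and with the two windows interchanged. Its proof, however, applies the Wigner estimate with exponents $(r',s')$ to $W(f_2,f_1)$. This requires the exponents and the order of windows given in Theorem 2(c).

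The printed exponents would make every symbol in $M^{1,\infty}$ give a bounded operator on $\mathcal H$, which is false. In the Schrödinger representation, part (a) gives $W(\delta,h)\in M^{1,\infty}$ for a Gaussian $h$, but $(\cdot\mid h)\delta$ does not map $L^2$ into $L^2$.

### 5.2. The spaces can depend on the window

Theorem 3.3 of [1] asserts that the modulation spaces do not depend on the window for certain square-integrable representations of semidirect products. It fails as stated.

Consider the representation on $L^2(\mathbb R^2)$ generated by
$$
X_1=i,\quad X_2=it_1,\quad X_3=i(t_2+t_1^2),\quad X_4=\partial_{t_2},\quad X_5=\partial_{t_1}.
$$
It corresponds to $\xi=X_1^*$, and $\mathfrak g_\xi=\mathbb RX_1$ is the centre. So it is square integrable modulo the centre, by Proposition 1. The splitting $\mathfrak g=\mathbb RX_5\ltimes\mathfrak g_4$ satisfies the hypotheses of that theorem, with $E_1=\mathbb RX_5$ and $E_2=\operatorname{span}(X_2,X_3,X_4)$.

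Put $P(t)=x_2t_1+x_3(t_2+t_1^2)$ and $v=(x_5,x_4)$. Then
$$
U(x)\phi(t)=\exp\Big(i\int_0^1P(t+\theta v)\,d\theta\Big)\phi(t+v).
$$
For the constant function $1\in\mathcal S'$, it follows that
$$
|A_\phi1(x)|=|\Psi(x_2-x_3x_5,\,x_3)|,\qquad\Psi(b,c)=\int e^{i(bt_1+c(t_2+t_1^2))}\phi(t)\,dt.
$$
The map $\phi\mapsto\Psi$ is elementary, so $\Psi$ can be any Schwartz function. Integrating in $x_5$ gives
$$
\|1\|_{M^{(1,\infty)}_\phi}=\operatorname*{ess\,sup}_{c\ne0}\frac1{|c|}\int|\Psi(b,c)|\,db.
$$
This is finite for $\Psi=c\,e^{-b^2-c^2}$ and infinite for $\Psi=e^{-b^2-c^2}$. The argument in [1] uses invariance of mixed norms in the product coordinates of the semidirect product, whereas the modulation norms use exponential coordinates.

### 5.3. The $L^2$ bound for every window

Corollary 3.11 of [1] is the $L^2$ bound for square-integrable $\pi$ and an arbitrary window, and it is deduced there from Theorem 3.3. It nevertheless holds, and for every irreducible $\pi$.

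**Proposition 5.** *If $0\ne\Phi\in\mathcal S(\mathcal O)$ and $a\in M^{\infty,1}_\Phi$, then*
$$\|\operatorname{Op}(a)\|\le\|a\|_{M^{\infty,1}_\Phi}\big/\|\operatorname{Op}(\Phi)\|.$$

*Proof.* For unit vectors $f,h,\phi,\psi\in\mathcal S$, we have
$$
(\operatorname{Op}(\Phi)\psi\mid\phi)\,W(h,f)=\iint A_\phi h(x+y)\,\overline{A_\psi f(x)}\;\Phi_{x,y}\,dx\,dy.
$$
For $\Phi=W(\alpha,\beta)$ with $\alpha,\beta\in\mathcal S$, this is a product of two instances of (5). Both sides are linear and $L^2$-continuous in $\Phi$, so the identity holds for every $\Phi$. The integral converges in $\mathcal S(\mathcal O)$, by the growth argument after (5) applied to $\pi\otimes\bar\pi$.

Pair the identity with $a$, and use (1) and Cauchy–Schwarz in $x$. This gives
$$
|(\operatorname{Op}(\Phi)\psi\mid\phi)|\;|(\operatorname{Op}(a)f\mid h)|\le\|a\|_{M^{\infty,1}_\Phi}.
$$
Take the supremum over the four unit vectors. ∎

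### 5.4. Covariance

The remaining theorem of [1], Theorem 3.5, also has a short proof. If $\pi$ is square integrable modulo the centre, then $\mathfrak g_\xi$ equals the centre $\mathfrak z$ by [9], so $E\cong\mathfrak g/\mathfrak z$. For $f,h\in\mathcal S$ and $\eta\in\mathcal O$, Fourier inversion gives
$$
W(f,h)(\eta)=\int_{\mathfrak g/\mathfrak z}e^{i\eta(x)}\,(f\mid\pi(\exp x)h)\,dx.
$$
The integrand is well defined on $\mathfrak g/\mathfrak z$, because $\eta=\xi$ on $\mathfrak z$. The measure-preserving substitution $x\mapsto\operatorname{Ad}(g)x$ yields
$$
W(\pi(g)f,\pi(g)h)(\eta)=W(f,h)(\eta\circ\operatorname{Ad}g).
$$
By density this holds in $L^2(\mathcal O)$ for all $f,h\in\mathcal H$. By (1) and the invariance of Liouville measure, it follows that $\pi(g)\operatorname{Op}(a)\pi(g)^{-1}=\operatorname{Op}(a\circ\operatorname{Ad}^*(g^{-1}))$ for all $a\in\mathcal S'(\mathcal O)$.
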